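\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainagain}{Theorem \ref{thm:main} (restated)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MA}{\textup{MA}}
\newcommand{\NP}{\textup{NP}}
\newcommand{\SetCSP}{\mathsf{SetCSP}}
\newcommand{\ACAC}{\mathsf{ACAC}}
\newcommand{\setunsat}{\textsf{set-unsat}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\rest}{\mathrm{rest}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\title{Set-constraints on three bits are MA-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
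Aharonov and Grilo (ITCS 2021) proved that two combinatorial problems are \MA-complete with promise gap $\Theta(1/m^3)$: a constraint satisfaction problem on sets of strings ($\SetCSP$), and a connectivity problem on succinct graphs ($\ACAC$). Their set-constraints act on six bits, as do the terms in the earlier quantum problem of Bravyi, Bessen and Terhal (2006).

We show that three bits suffice. $\SetCSP$ with $3$-bit constraints is \MA-complete, with bounded degree and gap $m^{-\delta}$ for any $\delta>0$. With $2$-bit constraints it is in P. It follows that stoquastic $3$-SAT is \MA-complete. The main tool is a reduction that brings any bounded-degree instance down to locality three, keeps perfect completeness, and loses only a constant factor in the gap. We also observe that $\ACAC$ is \MA-complete with constant gap on graphs of degree three.

In the other direction, we prove that bounded-degree $\SetCSP$ is in \NP{} at gap $O(1/\log\log m)$. This strengthens a theorem of Chattopadhyay, Renard and Spooner (2026), which needs the same bound on the energy, a quantity that can be quadratically smaller.
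\end{abstract}

\section{Introduction}

The class \MA{} is the version of \NP{} in which the verifier may toss coins. Its first natural complete problem, stoquastic $6$-SAT, was found by Bravyi, Bessen and Terhal \cite{BBT06,BT09} and is stated in quantum terms. Aharonov and Grilo \cite{AG21} recast it as a generalization of CSP, called $\SetCSP$, and derived from it a graph problem, called $\ACAC$. They proved that both are \MA-complete with a promise gap of order $1/m^3$, where $m$ is the size of the instance.

For \NP, we know exactly where hardness begins: clauses on two bits are easy and clauses on three bits are hard. The same holds for quantum SAT \cite{Bra06,GN13}. For \MA, the smallest locality on bits that we have found in the literature is still six. Raza, Eisert and Grilo \cite{REG26} obtain interactions between two particles, but each particle has at least $14$ states. Perturbative gadgets give $2$-local stoquastic Hamiltonians \cite{BDOT08}, but they lose perfect completeness. The goal of this work is to determine the threshold for \MA.

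We first recall the problems informally. A \emph{set-constraint} looks at a few bits. It forbids some patterns on them, and declares some of the other patterns interchangeable. $\SetCSP$ asks for a non-empty set of strings that avoids the forbidden patterns and is closed under the interchanges. Two kinds of constraints will be enough for us. A \emph{ban} forbids one pattern, so it is an ordinary clause. A \emph{switch} makes two patterns interchangeable. In $\ACAC$, we ask whether an exponentially large graph has a connected component without marked vertices.

\begin{theorem}\label{thm:main}
There is a constant $d$ such that the following holds for every $\delta>0$.
\begin{enumerate}
\item $3\text{-}\SetCSP$ with gap $m^{-\delta}$ is \MA-complete, even if every constraint is a ban or a switch and every bit lies in at most $d$ constraints. $2\text{-}\SetCSP$ is in \textup{P}.
\item $\ACAC$ with gap $1/200$ is \MA-complete on graphs of maximum degree $3$. For maximum degree $2$ it is in \NP, at every inverse polynomial gap.
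\end{enumerate}
\end{theorem}

Thus the locality is optimal unless $\MA=\textup{P}$, and the degree of the graph is optimal unless $\MA=\NP$. The work lies in the locality. The second item is a direct application of expanders. The exponent $\delta$ comes from taking disjoint copies of instances with gap $\Omega(1/m^2)$.

We obtain the locality from a general reduction. A \emph{$(k,d)$-instance} is one in which each constraint acts on at most $k$ bits, and each bit lies in at least one and at most $d$ constraints. The quantity $\setunsat$, defined in Section~\ref{sec:prelim}, measures how far an instance is from being satisfiable.

\begin{theorem}[Gap-preserving locality reduction]\label{thm:reduction}
For all $k,d$ there are $c>0$, $d'$ and a polynomial-time map with the following properties. It takes a $(k,d)$-instance $\calC$ with $m$ constraints to a $(3,d')$-instance $\calD$ with $\Theta(m)$ bans and switches. If $\calC$ is satisfiable then so is $\calD$. In all cases, $\setunsat(\calD)\ge c\cdot\setunsat(\calC)$.
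\end{theorem}

The closest earlier work is the $3$-local clock that Gosset and Nagaj \cite{GN13} built for quantum $3$-SAT. It contains a projector onto $\sqrt{1/3}\,|100\rangle-\sqrt{2/3}\,|011\rangle$, whose unequal weights cannot be expressed by a set-constraint. It is also a global clock, so the resulting gap is inverse polynomial. We borrow from them the idea of exposing a missing clock token by a transition on three bits. Our gate cells are Bravyi's four-state clock particles \cite{Bra06}, and our mutual exclusion uses the forks of Dijkstra's dining philosophers \cite{Dij71}. For a black-box reduction of local dimension in quantum SAT, see \cite{RGN24}. What we add is a link made of switches only (Lemma~\ref{lem:link}), and a way to run one token per constraint without distorting the sizes of sets.

\subsection{Conclusions, future work and open questions}

In quantum language, Theorem~\ref{thm:main} says that stoquastic $3$-SAT is \MA-complete (Corollary~\ref{cor:stoq}). Theorem~\ref{thm:reduction} says more: any gap that is ever shown to be \MA-hard for bounded locality and degree is \MA-hard for locality three, up to constant factors.

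How large can such a gap be? Aharonov and Grilo \cite{AG19} showed that bounded-degree instances with constant gap are in \NP. Chattopadhyay, Renard and Spooner \cite{CRS26} extended this to instances whose Hamiltonian has ground energy at least $\eta/\log\log m$, for a constant $\eta$. The energy is at most $\setunsat$, but it may be as small as the square of $\setunsat$ (see Appendix~\ref{ap:stoq}). Their theorem therefore covers $\SetCSP$ with gap of order $1/\sqrt{\log\log m}$. We remove the square root.

\begin{theorem}\label{thm:np}
For all $k,d$, $\SetCSP$ on $(k,d)$-instances with gap $16k^2d/\log\log m$ is in \NP.
\end{theorem}

We do not determine the complexity for gaps between $m^{-\delta}$ and $1/\log\log m$, and nothing here derandomizes \MA. We have not optimized $d$, and we leave open the case of $2$-local constraints over a three-letter alphabet. Finally, \cite{AG21} asks for a natural restriction of gapped $\ACAC$ that lies in \NP. By Theorem~\ref{thm:main}, constant gap and constant degree are not enough, unless $\MA=\NP$.

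\medskip\noindent\textbf{Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:acac} treats $\ACAC$. Section~\ref{sec:bounded} proves hardness of bounded-degree $\SetCSP$ with locality six, and Theorem~\ref{thm:np}. Section~\ref{sec:reduction} proves Theorems~\ref{thm:reduction} and~\ref{thm:main}. Appendix~\ref{ap:two} deals with constraints on two bits, and Appendix~\ref{ap:stoq} with Hamiltonians.

\section{Preliminaries}\label{sec:prelim}

Logarithms are in base $2$, and complexity classes are classes of promise problems.

\subsection{The two problems}

The following definitions are from \cite{AG21}. A set-constraint $C$ consists of a non-empty set $J(C)$ of bits and a collection $Y(C)$ of disjoint sets of patterns on $J(C)$. A pattern in none of these sets is \emph{forbidden}, and a string showing it on $J(C)$ is \emph{$C$-bad}. If $x$ is not $C$-bad, its \emph{$C$-class} $[x]_C$ consists of the strings that agree with $x$ outside $J(C)$ and whose pattern lies in the same member of $Y(C)$. Passing from $x$ to another string of $[x]_C$ is a \emph{move}. A string $x\in S$ is \emph{$C$-longing} if it is not $C$-bad and $[x]_C\not\subseteq S$.

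Let $V(C,S)$ count the strings of $S$ that are $C$-bad or $C$-longing. For an instance $\calC$ with $m$ constraints, put
\[
u(\calC)=\min_{S\neq\emptyset}\frac1{|S|}\sum_{C\in\calC}V(C,S),\qquad \setunsat(\calC)=\frac{u(\calC)}{m}.
\]
The instance is satisfiable if $u(\calC)=0$, that is, if some non-empty set has no bad string and is closed under moves.

\begin{definition}[$k\text{-}\SetCSP$ with gap $\eps$]
The input is an instance $\calC$ whose constraints act on at most $k$ bits each.\\
\textbf{Yes.} $\calC$ is satisfiable.\\
\textbf{No.} $\setunsat(\calC)\ge\eps$.
\end{definition}

\begin{definition}[$\ACAC$ with gap $\eps$]
The input consists of a circuit that lists the neighbors of any vertex of an undirected graph on $\{0,1\}^n$, and a circuit that tells whether a vertex is marked.\\
\textbf{Yes.} Some connected component has no marked vertex.\\
\textbf{No.} Every non-empty vertex set $S$ has at least $\eps|S|$ boundary edges or at least $\eps|S|$ marked vertices.
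\end{definition}

For constant $k$ and every inverse polynomial $\eps$, both problems are in \MA{} \cite[Sections 3 and 5]{AG21}.

Two constraints \emph{overlap} if they share a bit. In a \emph{ban}, one pattern is forbidden and the others are singletons of $Y(C)$. In a \emph{switch} $\alpha\leftrightarrow\beta$, the set $\{\alpha,\beta\}$ is in $Y(C)$ and all other patterns are singletons. A \emph{flip} is a switch whose two patterns differ in exactly one bit, the \emph{target}. Its other bits are its \emph{controls}. We describe it as ``flip the target if the controls have these values''.

\subsection{Verifiers}

We use \MA{} with perfect completeness \cite{ZF87}. The verifier is a circuit that takes a witness $y$ and coins $r\in\{0,1\}^q$. On a yes-instance, some $y$ is accepted for all $r$. On a no-instance, every $y$ is accepted for at most a third of the $r$. Consequently, on a no-instance:
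\begin{equation}\label{eq:third}
\text{if $R\subseteq\{0,1\}^q$ and $|R|>2^{q-1}$, then $y$ is rejected for at least $|R|/3$ of the $r\in R$.}
\end{equation}

\subsection{From weights to sets}

For a non-negative function $f$ on strings, let
\[
F(C,f)=\sum_{x\ C\text{-bad}}f(x)+\sum_{x\text{ not }C\text{-bad}}\Big(f(x)-\min_{[x]_C}f\Big).
\]

\begin{lemma}[Level sets]\label{lem:level}
$\sum_{C\in\calC}F(C,f)\ge u(\calC)\sum_x f(x)$.
\end{lemma}
\begin{proof}
Let $S_t=\{x:f(x)>t\}$. A string $x$ that is not $C$-bad is $C$-longing in $S_t$ exactly when $\min_{[x]_C}f\le t<f(x)$. Hence $F(C,f)=\int_0^\infty V(C,S_t)\,dt$, while $\sum_xf(x)=\int_0^\infty|S_t|\,dt$. Apply the definition of $u(\calC)$ to each non-empty $S_t$.
\end{proof}

\section{The $\ACAC$ problem with constant gap}\label{sec:acac}

We use the Margulis--Gabber--Galil expander \cite[Theorem 8.2]{HLW06}. It is an $8$-regular multigraph on $\mathbb{Z}_M^2$, given by four affine permutations and their inverses, with second eigenvalue at most $5\sqrt2$. In particular, any set $R$ of at most half its vertices has at least $0.4|R|$ outgoing edges.

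\begin{lemma}[Degree three]\label{lem:acac3}
$\ACAC$ with gap $1/200$ is \MA-hard on graphs of maximum degree $3$.
\end{lemma}
\begin{proof}
Assume that $q$ is even and identify $\{0,1\}^q$ with $\mathbb{Z}_M^2$. Take one copy of the expander for each witness $y$. Replace each vertex $(y,r)$ by an $8$-cycle with one vertex for each edge end, and discard the edges that were loops. Mark the whole cycle if the verifier rejects $(y,r)$. On a yes-instance, the copy of a good witness has no marks.

On a no-instance, let $S$ have $b$ boundary edges and $\mu$ marked vertices. Let $R_y$ be the set of $r$ for which the cycle $(y,r)$ lies entirely in $S$. A cycle that lies partly in $S$ contains a boundary edge, so such cycles hold at most $8b$ vertices of $S$. An expander edge leaving some $R_y$ is a boundary edge or ends at one of these vertices, so there are at most $9b$ such edges. The sets with $|R_y|\le2^{q-1}$ therefore have total size at most $23b$. By \eqref{eq:third}, the other sets $R_y$ account for at most $3\mu$ vertices. Thus $|S|\le 8b+8\cdot23b+3\mu\le200\max(b,\mu)$.
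\end{proof}

\begin{lemma}[Degree two]\label{lem:acac2}
For inverse polynomial $\eps$, $\ACAC$ with gap $\eps$ on graphs of maximum degree $2$ is in \NP.
\end{lemma}
\begin{proof}
The witness is a vertex. The verifier grows a connected set $S$ from it until $S$ is a whole component or $|S|>2/\eps$, and accepts if $S$ has no marked vertex. It accepts any vertex of an unmarked component. Since $S$ has fewer than $\eps|S|$ boundary edges, it always rejects a no-instance.
\end{proof}

\section{Set-constraints with bounded degree}\label{sec:bounded}

\subsection{\MA-hardness with locality six}

Our starting point is Kitaev's clock construction \cite{KSV02}, in the form used in \cite{BBT06,AG21}. Bounded-degree variants are known; we give one with a short analysis.

\begin{lemma}\label{lem:start}
There is a constant $d_0$ such that every problem in \MA{} reduces to $\SetCSP$ on $(6,d_0)$-instances with gap $\Omega(1/m^2)$.
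\end{lemma}
\begin{proof}
Write the verifier as a circuit of NOT, CNOT and Toffoli gates on $(y,0^a,r)$. After each gate, swap its bits into fresh auxiliary bits. Each bit is then touched by at most seven gates, and we may assume that it is touched by at least one. Call the resulting gates $G_1,\dots,G_T$. Add clock bits $c_1,\dots,c_T$, and read $c_0=1$ and $c_{T+1}=0$ as constants. Time $t$ is written $1^t0^{T-t}$. The constraints are as follows.
\begin{itemize}
\item For $1\le t<T$, ban $c_tc_{t+1}=01$.
\item For each $t$, a constraint $C_t$ acts on $c_{t-1}c_tc_{t+1}$ and the bits of $G_t$. It has the sets $\{100\,z,\ 110\,G_t(z)\}$, and all other patterns are singletons.
\item If $G_t$ is the first gate to touch an auxiliary bit, ban the value $1$ of that bit when $c_t=0$.
\item If $G_t$ is the first gate to touch a coin, flip that coin if $c_t=0$.
\item Ban the output value $0$ when $c_T=1$.
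\end{itemize}
The degree is bounded and $m=\Theta(T)$. For a good witness $y$, the strings $(t,G_t\cdots G_1(y,0^a,r))$, over all $t$ and $r$, satisfy the instance.

On a no-instance, fix $S$ and let $V=\sum_CV(C,S)$. At most $V$ strings of $S$ have an invalid clock. Let $A_t=\{z:(t,G_t\cdots G_1z)\in S\}$. We have $|A_t\triangle A_{t-1}|\le V(C_t,S)$, so $|A_t\triangle A_0|\le V$ for every $t$. It remains to bound $|A_0|$.

At most $V$ elements of $A_0$ have a non-zero auxiliary bit. At most $2V$ elements are rejected by the circuit, since each of those is missing from $A_T$ or gives a bad string at time $T$. Let $R_y=\{r:(y,0^a,r)\in A_0\}$. By \eqref{eq:third}, the sets with $|R_y|>2^{q-1}$ have total size at most $6V$. Every other $R_y$ has at least $|R_y|$ boundary edges in the hypercube, and each such edge contributes one to $V$ through a coin flip. Hence $|A_0|\le8V$, and $|S|\le V+9(T+1)V$. So $u\ge1/(10(T+1))$.
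\end{proof}

\subsection{Inclusion in \NP{} for larger gaps}

Call a sequence of moves \emph{attached} to a constraint $C$ if the constraint of each move overlaps $C$ or the constraint of a later move. As in \cite{AG19,CRS26}, the verifier searches all short attached sequences for a bad string. Our analysis is different. It applies Lemma~\ref{lem:level} to a weight that decays with the total size of the light cones, in the spirit of Brooks' bound on the spectrum in terms of volume growth \cite{Bro81}.

\begin{lemma}[In no-instances a bad string is close]\label{lem:close}
Let $\calC$ be a $(k,d)$-instance with $\setunsat(\calC)\ge\eps\ge2^{2-m}$. Put $\Lambda=2^{8k^2d/\eps}$ and $\rho=4kd\Lambda/\eps$. For every string $x$, there are a constraint $C$ and a sequence of at most $\rho$ moves, attached to $C$, that leads from $x$ to a $C$-bad string.
\end{lemma}
\begin{proof}
Suppose that this fails for $x$. Let $n\le km$ be the number of bits.

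Along a sequence of moves from $x$, give each bit a \emph{cone}. All cones start empty. A move of $C$ replaces the cone of each bit of $J(C)$ by the union of the cones of $J(C)$, together with the move itself. Let $s_v$ be one plus the size of the cone of bit $v$. Put $\Phi=\sum_vs_v$ and $\sigma_C=\sum_{v\in J(C)}s_v$. Then $\sum_C\sigma_C\le d\Phi$, and one more move of $C$ increases $\Phi$ by at most $k\sigma_C$.

The union of the cones of $J(C)$ contains, with each of its moves, every earlier move that overlaps it. It is therefore itself a valid sequence from $x$, and it produces the same pattern on $J(C)$. It is attached to $C$ and has at most $\sigma_C$ moves. By our assumption, the final string can be $C$-bad only if $\sigma_C>\rho$.

For $y$ reachable from $x$, fix a sequence leading to $y$ that minimizes $\Phi$, and call this minimum $\Phi(y)$. Define
\[
f(y)=\big(n/\Phi(y)\big)^{p},\qquad p=\frac{\eps m}{4kd},
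\]
and let $f=0$ on unreachable strings. Since $f(x)=1$, we have $\sum_yf(y)\ge1$. We bound $\sum_CF(C,f)$ in three parts.

First, let $y$ be reachable and not $C$-bad. Every $y'\in[y]_C$ has $\Phi(y')\le\Phi(y)+k\sigma_C$, so $f(y')\ge(1-pk\sigma_C/\Phi(y))f(y)$. Summed over $C$, the terms $f(y)-\min_{[y]_C}f$ give at most $pkd\,f(y)=\eps mf(y)/4$.

Second, a string with $\Phi(y)\le\Lambda n$ is bad for at most $d\Lambda n/\rho\le\eps m/4$ constraints.

Third, the strings with $\Phi(y)>\Lambda n$ have total weight at most $2^n\Lambda^{-p}\le2^{-km}\le\eps/4$, and each is bad for at most $m$ constraints.

Together, $\sum_CF(C,f)\le\frac34\eps m\sum_yf(y)$. This contradicts Lemma~\ref{lem:level}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
Small instances are solved by brute force. Otherwise the witness is a string $x$, and the verifier rejects if it finds a sequence as in Lemma~\ref{lem:close}. It accepts any string of a satisfying set, and it rejects every string on a no-instance. Listing the moves from last to first, there are at most $2^kkd\rho$ choices for each. For $\eps=16k^2d/\log\log m$ we have $\Lambda=\sqrt{\log m}$, so $\rho\log\rho=o(\log m)$ and the search takes polynomial time.
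\end{proof}

\section{Reduction from $k\text{-}\SetCSP$ to $3\text{-}\SetCSP$}\label{sec:reduction}

\subsection{Intuition}

To simulate a wide constraint, we let a token inspect its bits one at a time. A step of the token changes two bits, which leaves one bit for the data. There are two difficulties.

The first is that a string with no token has no moves, so it satisfies all the switches. The obvious clause that demands a token is too wide. Instead, we allow a link between two cells to show a \emph{fake} token to the side on which the real one is supposed to be. If the real token is there, nothing on that side can accept the fake one. If it is missing, the fake token is accepted, and this leaves a banned pattern behind.

The second difficulty is the gap. A global clock would cost a polynomial factor, so each constraint gets its own token. But if the number of positions open to a token depended on the data, then the new instance would weight the old strings unevenly. Over many tokens, this bias would be exponential. We therefore make these numbers exactly independent of the data.

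\subsection{Local simulations}

For a set $N$ of constraints, an \emph{$N$-component} is a connected component of the set of all strings under the moves of $N$. It is \emph{clean} if none of its strings is bad for a constraint of $N$.

\begin{definition}[Local simulation]\label{def:sim}
An instance $\calD$ \emph{simulates} $\calC$ with overhead $K$ if there are a map $\Dec$ from the strings of $\calD$ to those of $\calC$, and a set $N(C)\subseteq\calD$ for each $C\in\calC$, such that:
\begin{enumerate}
\item each $N(C)$ acts on at most $K$ bits in total, and each $D\in\calD$ lies in at most $K$ of these sets;
\item if $O$ is a clean $N(C)$-component, then $\Dec(O)$ is a $C$-class, and all strings of this class have equally many preimages in $O$.
\end{enumerate}
\end{definition}

\begin{lemma}[Simulations preserve frustration]\label{lem:sim}
If $\calD$ simulates $\calC$ with overhead $K$, then $u(\calD)\ge u(\calC)/(K2^K)$.
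\end{lemma}
\begin{proof}
Let $S$ be a non-empty set of strings of $\calD$, and let $g(x)=|S\cap\Dec^{-1}(x)|$. Fix $C$, and let $S_C$ be the union of the clean $N(C)$-components that are contained in $S$. The function $g_C(x)=|S_C\cap\Dec^{-1}(x)|$ is at most $g$, vanishes on $C$-bad strings, and is constant on $C$-classes. Hence $F(C,g)\le\sum_x(g(x)-g_C(x))=|S\setminus S_C|$.

Consider an $N(C)$-component that meets $S\setminus S_C$. If it is contained in $S$, it has a bad string. Otherwise it contains a longing string of $S$. It has at most $2^K$ strings, so
\[
F(C,g)\le2^K\sum_{D\in N(C)}V(D,S).
\]
Summing over $C$ and using Lemma~\ref{lem:level} gives $u(\calC)|S|\le K2^K\sum_{D\in\calD}V(D,S)$.
\end{proof}

In the rest of this section, all constants depend only on $k$ and $d$.

\subsection{From set-constraints to flips}

Let $\calC$ be a $(k,d)$-instance. We build an instance $\calE$ that changes one bit at a time. It keeps the bits $x$ of $\calC$. It also has a \emph{label} bit $w_{C,Q}$ for every $C\in\calC$ and every pattern $Q$ on $J(C)$. When $w_{C,Q}$ is on, it records that these bits stand for $Q$, whatever their actual values. Two distinct labels are \emph{rivals} if their constraints are equal or overlap. Let $\langle Q\rangle$ be the member of $Y(C)$ that contains $Q$, or $\{Q\}$ if $Q$ is forbidden.

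\paragraph{Bans.} Ban $w=w'=1$ for each pair of rivals. Ban $w_{C,Q}=1$ if $Q$ is forbidden by $C$.

\paragraph{Scrambling.} For each $v\in J(C)$, flip $x_v$ if $w_{C,Q}=1$.

\paragraph{Entry.} For each $P\in\langle Q\rangle$, flip $w_{C,Q}$ if $x|_{J(C)}=P$ and all rivals of $w_{C,Q}$ are off. This flip is \emph{plain} if $P=Q$.

\medskip
The instance $\calE$ has $\Theta(m)$ constraints and constant locality and degree. Its bans act on at most two bits, and each of its flips has at least one control. To decode a string, take $x$ and overwrite $J(C)$ by $Q$ for every label $w_{C,Q}$ that is on and has no rival on.

\begin{lemma}\label{lem:flips}
If $\calC$ is satisfiable then so is $\calE$. Moreover, $\calE$ simulates $\calC$ with constant overhead.
\end{lemma}
\begin{proof}
Let $S$ satisfy $\calC$. Take all strings that have no two rivals on and decode into $S$. They avoid the bans. Scrambling does not change their decoding. An entry flip exchanges $P$ and $Q$ in the decoding, and it never turns on two rivals. So this non-empty set satisfies $\calE$.

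For the simulation, fix $C$ and let $\Gamma$ consist of $C$ and the constraints that overlap it. Labels of constraints in $\Gamma$ are \emph{inner}, and the others are \emph{outer}. Let $N(C)$ contain every ban that involves an inner label, the scrambling and plain entry flips of all constraints in $\Gamma$, and all entry flips of $C$. The first condition of Definition~\ref{def:sim} holds with a constant $K$.

Let $O$ be a clean $N(C)$-component. The outer labels are constant on $O$, and an inner label that is on has no rival on. For $z\in O$, obtain $\rest(z)$ as follows: for each inner label $w_{C',Q}$ that is on, scramble $J(C')$ to $Q$ and turn the label off. Then $\rest(z)\in O$ and $\Dec(\rest(z))=\Dec(z)$.

Fix a string $z_0=\rest(z)$. The strings of $O$ with this rest string are obtained in exactly one way as follows. Choose pairwise non-overlapping constraints in $\Gamma$, none of which overlaps a constraint with an outer label on. For each, turn on the label of its pattern in $z_0$, and then write arbitrary values on its bits. The number of choices depends only on the outer labels. So all rest strings in $O$ have equally many preimages.

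Let $Q$ be the pattern of $z_0$ on $J(C)$. All rivals of the labels of $C$ are inner, hence off in $z_0$. We can thus turn on $w_{C,Q}$, which shows that $Q$ is not forbidden. We can then scramble to any $P\in\langle Q\rangle$ and turn the label off. Conversely, only the entry flips of $C$ change $\rest(z)$, and they replace its pattern on $J(C)$ by another one in $\langle Q\rangle$. So the rest strings of $O$ are $z_0$ with $Q$ replaced by the members of $\langle Q\rangle$. No outer label concerns a bit of $J(C)$, so $\Dec$ maps them bijectively onto a $C$-class.
\end{proof}

\subsection{From flips to three bits}

We now build $\calD$ from $\calE$. We keep the bits of $\calE$, which we call the \emph{data}, and we keep its bans. The map $\Dec$ is now the restriction to the data. Two distinct flips of $\calE$ are \emph{neighbors} if they overlap. Each pair of neighbors $R,R'$ gets a \emph{fork} bit $f_{RR'}$, whose two values are named $R$ and $R'$.

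\paragraph{Trees.}
Each flip $R$, with target $\tau$ and controls $x_1,\dots,x_j$, gets a rooted tree $T_R$ of \emph{cells}. A cell is either a \emph{gate}, which carries a literal and has at most one child, or a \emph{branch}, which has two children.

From the root, the tree begins with a chain of gates, one with literal ``$f_{RR'}=R$'' for each neighbor $R'$. Below this chain is a complete decision tree. It starts with a branch whose children are gates with literals $x_1=0$ and $x_1=1$. Under each of these is a branch whose children test $x_2$, and so on. The leaves are the gates for $x_j$. The \emph{tip} is the leaf whose path tests the values that $R$ requires.

\paragraph{Cells.}
Each cell has two bits. A gate has the states $\uparrow=00$, $\mathsf t=01$, $\mathsf b=10$ and $\downarrow=11$. It is \emph{passed} if its first bit is $1$. A branch has the states $\uparrow,\mathsf h,\downarrow_0,\downarrow_1$. The states $\mathsf t,\mathsf b,\mathsf h$ are \emph{active}. An arrow \emph{points} along the edge to the parent or to the indicated child. We ban $\uparrow$ at the root and $\downarrow$ at the leaves.

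Each cell has a \emph{port} state for each of its edges. For a gate, this is $\mathsf t$ for the edge above and $\mathsf b$ for the edge below. For a branch it is always $\mathsf h$.

\paragraph{Links.}
A tree edge with upper cell $A$ and lower cell $B$ gets four bits $c,r,e,c'$ and five switches. Here ``points'' means ``points along this edge''.
\[
\begin{array}{ll}
\text{(S1)} & (A\text{ in its port state},\ c=0)\ \leftrightarrow\ (A\text{ points},\ c=1)\\
\text{(S2)} & (B\text{ in its port state},\ c'=0)\ \leftrightarrow\ (B\text{ points},\ c'=1)\\
\text{(S3)} & (c,r,c'):\ 100\leftrightarrow011\\
\text{(S4)} & (c,r,e):\ 000\leftrightarrow111\\
\text{(S5)} & (c',r,e):\ 010\leftrightarrow101
\end{array}
\]
We ban the patterns $011,101,110$ on $(c,r,e)$ and the patterns $001,100,111$ on $(c',r,e)$. We also ban $c'=1$ together with each state of $A$ that does not point, and $c=1$ together with each state of $B$ that does not point. The link is \emph{legal} if it is in one of the six states below.
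\[
\begin{array}{l|cccccc}
 & \mathrm{up}^* & \mathrm{up} & \mathrm{in}_1 & \mathrm{in}_2 & \mathrm{down} & \mathrm{down}^*\\\hline
A\text{ points} & \text{no}&\text{no}&\text{yes}&\text{yes}&\text{yes}&\text{yes}\\
(c,r,e,c') & 1110&0000&1000&0101&0100&0011\\
B\text{ points} & \text{yes}&\text{yes}&\text{yes}&\text{yes}&\text{no}&\text{no}
\end{array}
\]
The starred states are those that show a fake token.

\paragraph{Gates, forks and tips.}
For each gate, add the switch $\mathsf t\leftrightarrow\mathsf b$ conditioned on its literal being true, and ban that the gate is passed while its literal is false. Flip the fork $f_{RR'}$ if neither of the two gates that read it is passed. Flip $\tau$ if the tip of $T_R$ is passed.

\medskip
Every constraint is a ban or a switch on at most three bits. The trees have constant size, so $\calD$ has $\Theta(m)$ constraints and constant degree. By the \emph{constraints of $T_R$} we mean the bans and switches of its cells, links and gates. They do not include the fork and tip flips.

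\subsection{Correctness}

\begin{lemma}[Links]\label{lem:link}
A legal link violates none of its bans, and its switches keep it legal. From an illegal state, its switches lead to a violation of one of its bans.
\end{lemma}
\begin{proof}
No column of the table is banned. Checking the five switches against each column shows that the only moves are
\[
\mathrm{up}^*\overset{\text{S4}}{\longleftrightarrow}\mathrm{up}\overset{\text{S1}}{\longleftrightarrow}\mathrm{in}_1\overset{\text{S3}}{\longleftrightarrow}\mathrm{in}_2\overset{\text{S2}}{\longleftrightarrow}\mathrm{down}\overset{\text{S5}}{\longleftrightarrow}\mathrm{down}^*.
\]
Leaving up by (S1), or down by (S2), needs the cell to be in its port state.

The bans on the four link bits allow exactly the six patterns in the table. So an illegal state that is not already banned has one of these patterns, with the wrong entry for $A$ or for $B$.

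Suppose that $A$ should point but does not. The patterns $0101$ and $0011$ have $c'=1$ and are then banned. The patterns $1000$ and $0100$ reach them by (S3) and (S5).

Suppose that $A$ points but should not. The pattern is $1110$, or it is $0000$ and reaches $1110$ by (S4). Now (S1) applies from right to left. It produces $0110$, which is banned.

The two cases for $B$ follow by exchanging $A$ with $B$, exchanging $c$ with $c'$, and negating $r$. This symmetry preserves the switches, the bans and the table.
\end{proof}

A tree is \emph{legal} if all its links are legal, it has no banned arrow, and every passed gate has a true literal.

Consider a legal tree with $L$ cells. Each cell that is not active points along one of the $L-1$ edges. A link in state $\mathrm{in}_1$ or $\mathrm{in}_2$ has two cells pointing along it, and any other link has one. Counting arrows, the number of active cells plus the number of links in state $\mathrm{in}_1$ or $\mathrm{in}_2$ is exactly one. We call this cell or link the position of the \emph{token}. By induction on the distance from it, every arrow points toward the token. In particular, a gate is passed exactly when the token is in its state $\mathsf b$ or below it. The tree is \emph{home} if the root is in state $\mathsf t$ or $\mathsf h$ and no link is starred.

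\begin{lemma}[Trees]\label{lem:tree}
\leavevmode
\begin{enumerate}
\item The switches of a tree, and all fork flips, keep a legal tree legal.
\item For fixed data and forks, the switches of $T_R$ connect each of its legal states to home. The number of legal states does not depend on the data.
\item Suppose that $T_R$ and the trees of its neighbors are legal and that the tip of $T_R$ is passed. Then the controls of $R$ have the required values, and flipping $\tau$ keeps all these trees legal.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A link switch keeps its own link legal by Lemma~\ref{lem:link}. It does not change whether a cell points along another edge, or whether a gate is passed. A gate switch changes no arrow and needs a true literal. A fork flips only when no passed gate reads it.

(2) Remove all stars by (S4) and (S5), and move the token up. Every gate that it must cross is passed, so its literal is true. For the count, consider the automorphism of $T_R$ that exchanges the two subtrees under every branch for $x_i$. It maps the legal states for given data bijectively to the legal states for the data with $x_i$ negated. Other data bits are not read by $T_R$.

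(3) Every gate on the path to the tip is passed. So the controls have the required values, and every fork of $R$ has the value $R$. For each neighbor $R'$, the gate of $T_{R'}$ that reads $f_{RR'}$ is then not passed, and neither is any gate of the decision tree below it. Since $\tau$ is not a control of $R$, no passed gate in these trees reads $\tau$.
\end{proof}

\begin{lemma}[Satisfiable instances stay satisfiable]\label{lem:complete}
If $\calE$ is satisfiable then so is $\calD$.
\end{lemma}
\begin{proof}
Let $S$ satisfy $\calE$. Take all strings whose data lie in $S$ and whose trees are all legal. This set is non-empty, because all trees may be home, and it avoids every ban. By Lemma~\ref{lem:tree}(1) it is closed under every move other than a tip flip. By Lemma~\ref{lem:tree}(3), the tip flip of $T_R$ performs a move of $R$ on the data. It also keeps all trees legal, because only trees of neighbors of $R$ read $\tau$.
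\end{proof}

\begin{lemma}[Frustrated instances stay frustrated]\label{lem:sound}
$\calD$ simulates $\calE$ with constant overhead.
\end{lemma}
\begin{proof}
For a ban $C$ of $\calE$, take $N(C)=\{C\}$. Its components are single strings, and the second condition of Definition~\ref{def:sim} is immediate.

For a flip $R$, call $T_R$ and the trees of its neighbors the \emph{nearby} trees. Let $N(R)$ contain the constraints of the nearby trees, the flips of the forks $f_{RR'}$, and the tip flip of $T_R$. The first condition of Definition~\ref{def:sim} holds with a constant $K$.

Let $O$ be a clean $N(R)$-component. By Lemma~\ref{lem:link}, and by the bans on arrows and gates, the nearby trees are legal in every string of $O$. The only data bit that can change in $O$ is $\tau$. If the controls of $R$ do not have the required values, then $\tau$ cannot change either, by Lemma~\ref{lem:tree}(3). In that case $\Dec(O)$ is one string, which is its own $R$-class.

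Suppose that the controls have the required values. Let $Z$ be the set of strings in which the nearby trees are legal, and which agree with the strings of $O$ outside these trees, the forks of $R$, and $\tau$. Then $O\subseteq Z$. From any string of $Z$, the moves of $N(R)$ let us bring all nearby trees home, and then set every fork of $R$ to $R$. We can next take the token of $T_R$ past the tip, set $\tau$ as we wish, and return home. So $Z$ is connected, and $O=Z$.

For each setting of $\tau$ and of the forks of $R$, the number of strings in $Z$ is the product of the numbers of legal states of the nearby trees. By Lemma~\ref{lem:tree}(2), it does not depend on $\tau$. So the two strings of the $R$-class have equally many preimages in $O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Map $\calC$ to $\calE$ and then to $\calD$. Satisfiability is preserved by Lemmas~\ref{lem:flips} and~\ref{lem:complete}. Lemmas~\ref{lem:flips}, \ref{lem:sound} and~\ref{lem:sim} give $u(\calD)=\Omega(u(\calC))$. Since $\calD$ has $\Theta(m)$ constraints, the same bound holds for $\setunsat$.
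\end{proof}

\begin{mainagain}
There is a constant $d$ such that, for every $\delta>0$, $\SetCSP$ with gap $m^{-\delta}$ is \MA-complete on $(3,d)$-instances made of bans and switches, while $2\text{-}\SetCSP$ is in \textup{P}. $\ACAC$ is \MA-complete with gap $1/200$ for maximum degree $3$, and is in \NP{} at every inverse polynomial gap for maximum degree $2$.
\end{mainagain}
\begin{proof}
By Lemma~\ref{lem:start} and Theorem~\ref{thm:reduction}, every problem in \MA{} reduces to $(3,d)$-instances $\calD$ of bans and switches, with $m_0$ constraints and gap $\Omega(1/m_0^2)$. Take $N$ copies of $\calD$ on disjoint bits. If $\calD$ is satisfiable, a product of satisfying sets satisfies the new instance.

For soundness, take any $S$ and any one copy, and partition $S$ according to the bits of the other copies. Applying the definition of $u(\calD)$ to each part shows that this copy contributes at least $u(\calD)|S|$. So $\setunsat$ does not decrease. With $N=m_0^{\lceil3/\delta\rceil}$ and $m=Nm_0$, the gap is at least $m^{-\delta}$ once $m_0$ is large enough.

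Containment in \MA{} is from \cite{AG21}. The remaining claims are Lemmas~\ref{lem:acac3}, \ref{lem:acac2} and~\ref{lem:two}.
\end{proof}

\begin{thebibliography}{BDOT08}
\bibitem[AG19]{AG19} D. Aharonov and A. B. Grilo. Stoquastic PCP vs.\ randomness. FOCS 2019.
\bibitem[AG21]{AG21} D. Aharonov and A. B. Grilo. Two combinatorial MA-complete problems. ITCS 2021.
\bibitem[BBT06]{BBT06} S. Bravyi, A. J. Bessen and B. M. Terhal. Merlin-Arthur games and stoquastic complexity. arXiv:quant-ph/0611021.
\bibitem[BDOT08]{BDOT08} S. Bravyi, D. P. DiVincenzo, R. I. Oliveira and B. M. Terhal. The complexity of stoquastic local Hamiltonian problems. Quantum Inf.\ Comput.\ 8, 2008.
\bibitem[Bra06]{Bra06} S. Bravyi. Efficient algorithm for a quantum analogue of 2-SAT. arXiv:quant-ph/0602108.
\bibitem[Bro81]{Bro81} R. Brooks. A relation between growth and the spectrum of the Laplacian. Math.\ Z.\ 178, 1981.
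\bibitem[BT09]{BT09} S. Bravyi and B. M. Terhal. Complexity of stoquastic frustration-free Hamiltonians. SIAM J.\ Comput.\ 39, 2009.
\bibitem[CRS26]{CRS26} E. Chattopadhyay, O. Renard and N. Spooner. Frustration free stoquastic local Hamiltonian with sub-constant gap is in NP. arXiv:2609.38910.
\bibitem[Dij71]{Dij71} E. W. Dijkstra. Hierarchical ordering of sequential processes. Acta Informatica 1, 1971.
\bibitem[GN13]{GN13} D. Gosset and D. Nagaj. Quantum 3-SAT is QMA$_1$-complete. FOCS 2013.
\bibitem[HLW06]{HLW06} S. Hoory, N. Linial and A. Wigderson. Expander graphs and their applications. Bull.\ AMS 43, 2006.
\bibitem[KSV02]{KSV02} A. Kitaev, A. Shen and M. Vyalyi. \emph{Classical and Quantum Computation}. AMS, 2002.
\bibitem[REG26]{REG26} A. Raza, J. Eisert and A. B. Grilo. Complexity of geometrically local stoquastic Hamiltonians. Quantum, 2026. arXiv:2407.15499.
\bibitem[RGN24]{RGN24} D. Rudolph, S. Gharibian and D. Nagaj. Quantum 2-SAT on low dimensional systems is QMA$_1$-complete: direct embeddings and black-box simulation. arXiv:2401.02368.
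\bibitem[ZF87]{ZF87} S. Zachos and M. F\"urer. Probabilistic quantifiers vs.\ distrustful adversaries. FSTTCS 1987.
\end{thebibliography}

\appendix

\section{Moves on two bits}\label{ap:two}

That $2\text{-}\SetCSP$ is in P is a special case of Bravyi's algorithm for quantum $2$-SAT \cite{Bra06}. A similar closure argument shows more: wide bans do not help, and \MA-hardness needs moves on three bits unless $\MA=\NP$.

\begin{lemma}\label{lem:two}
Fix $k$, and suppose that every constraint that has a move acts on at most two bits. Then satisfiability of $k$-local instances reduces to $k$-SAT. It is therefore in \NP, and in \textup{P} for $k=2$.
\end{lemma}
\begin{proof}
Call a string \emph{doomed} if some sequence of moves takes it to a bad string. The instance is satisfiable exactly when some string is not doomed.

Let $\mathcal P$ be the set of forbidden patterns, viewed as partial assignments. Close $\mathcal P$ under two rules. In both, $P\in\mathcal P$, and $\alpha\to\beta$ is a move on a set $J$ of bits, with $\alpha$ consistent with $P$.
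\begin{enumerate}
\item If $P$ assigns all of $J$, add $P$ with $\alpha$ replaced by $\beta$.
\item If $J=\{a,b\}$, $P$ assigns $a$ but not $b$, and $\beta_a\ne\alpha_a$, add $P$ with $a$ removed and $b$ set to $\beta_b$.
\end{enumerate}
No pattern becomes wider, so the closure is computable in polynomial time.

By induction, every string that matches a pattern in $\mathcal P$ is doomed. This is clear for the first rule. For the second, a string that matches the new pattern either has $a=\alpha_a$ and matches $P$, or shows $\beta$ on $J$ and is one move from matching $P$. Conversely, a move takes a string that matches $P$ to one that matches $P$ or a pattern added by the rules. So every doomed string matches a pattern in $\mathcal P$. The strings that are not doomed are thus the solutions of a $k$-CNF formula.
\end{proof}

\section{Stoquastic Hamiltonians}\label{ap:stoq}

For a set-constraint $C$, let $\Pi_C$ be the orthogonal projector onto the functions that vanish on $C$-bad strings and are constant on $C$-classes. These are the uniform stoquastic projectors of \cite{AG19,CRS26}. Let $\lambda(\calC)$ be the smallest eigenvalue of $\frac1m\sum_C(I-\Pi_C)$.

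\begin{lemma}\label{lem:energy}
For every instance, $\lambda(\calC)\le\setunsat(\calC)$. For instances made of bans and switches, $\setunsat(\calC)\le2\sqrt{\lambda(\calC)}$.
\end{lemma}
\begin{proof}
Write $E_C(\psi)=\langle\psi,(I-\Pi_C)\psi\rangle$. In $E_C(1_S)$, each bad string of $S$ contributes $1$, and a class of size $t$ with $s$ strings in $S$ contributes $s(1-s/t)$. Hence $E_C(1_S)\le V(C,S)$, which gives the first bound.

For the second, take a unit ground state $\psi$. We may choose $\psi\ge0$, since each $\Pi_C$ has non-negative entries. For a ban, $F(C,\psi^2)=E_C(\psi)\le\sqrt{E_C(\psi)}$. For a switch, $E_C(\psi)=\frac12\sum(\psi_x-\psi_y)^2$, where the sum is over the two-element classes $\{x,y\}$. By Cauchy--Schwarz,
\[
F(C,\psi^2)=\sum|\psi_x^2-\psi_y^2|\le2\sqrt{E_C(\psi)}.
\]
Average over $C$, and use Lemma~\ref{lem:level} and the concavity of the square root.
\end{proof}

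By the first bound, Theorem~\ref{thm:np} implies the theorem of \cite{CRS26} for qubits. The second bound gives the following.

\begin{corollary}\label{cor:stoq}
For every $\delta>0$, stoquastic $3$-SAT on qubits is \MA-complete. This holds with bounded degree, with projectors $\Pi_C$ whose entries lie in $\{0,\frac12,1\}$, and with the promise that the average energy is $0$ or at least $m^{-\delta}$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} with exponent $\delta/3$. By Lemma~\ref{lem:energy}, yes-instances have $\lambda=0$, and no-instances have $\lambda\ge m^{-2\delta/3}/4$, which exceeds $m^{-\delta}$ for large $m$. Stoquastic $k$-SAT with inverse polynomial gap is in \MA{} for every constant $k$ \cite{BT09}.
\end{proof}

\end{document}
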